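\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Dcf}{D^c\!f}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\vol}{\operatorname{vol}}

\title{Recurrence and traces\\ for fibred partially hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty and Viana proved that an accessible, volume-preserving, centre-bunched diffeomorphism fibred by compact surfaces has
(1) distinct centre Lyapunov exponents, continuous at that diffeomorphism, or
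(2) an invariant line field or pair of line fields on toral leaves, or
(3) an invariant conformal structure on toral or spherical leaves.
Their proof rests on the Invariance Principle, and hence on an entropy inequality and on the theory of juliennes.
We give a short proof that uses neither.
Entropy is replaced with the recurrence theorems of Atkinson and Hopf, and juliennes with one application of Lusin's theorem.
Ergodicity and the continuity of the exponents are proved along the way, and conformal barycentres are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s.introduction}

This paper is about volume-preserving partially hyperbolic diffeomorphisms whose centre leaves are compact surfaces, and about the following question:
\emph{Why does the equality of the two centre Lyapunov exponents force a continuous invariant structure on the leaves?}

In brief, we find that two elementary mechanisms suffice. Recurrence produces a measurable structure invariant under the holonomies. Lusin's theorem restricts that structure to every centre leaf, and then accessibility makes it continuous.

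The subject goes back to Furstenberg~\cite{Fur63}, who showed that the exponents of a product of independent random matrices can coincide only if the matrices preserve a common measure on projective space. Ledrappier~\cite{Led86}, Bonatti, G\'omez-Mont, Viana~\cite{BGV03} and Avila, Viana~\cite{AV10} developed this into the Invariance Principle. Its proofs bound a relative entropy in terms of the exponents. See Ledrappier~\cite{Led26} and Mar\'{\i}n, Poletti~\cite{MP26} for recent surveys.

Over a partially hyperbolic map there is a second difficulty, which is to pass from invariance almost everywhere to invariance everywhere. Pugh, Shub~\cite{PS00} and Burns, Wilkinson~\cite{BW10} proved ergodicity by comparing Lebesgue density points with density points for dynamically defined sets called juliennes. Avila, Santamaria, Viana~\cite{ASV13} extended that theory to sections of fibre bundles. Kalinin, Sadovskaya~\cite{KS13} used their result to find continuous invariant sub-bundles and conformal structures for cocycles with one exponent.

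Chakraborty, Viana~\cite{CV22} then obtained the trichotomy stated below as Theorem~\ref{thm.A}, which has a precursor for skew-products in~\cite{AV10}. Their deduction takes only a few pages, but it calls on four substantial results: the Invariance Principle of~\cite{ASV13}, the ergodicity theorem for accessible systems, a continuity criterion of Liang, Mar\'{\i}n, Yang~\cite{LMY18}, and the conformal barycentre of Douady, Earle~\cite{DE86}. We prove the same theorem without quoting any of the four. We keep the dichotomy of~\cite{CV22}, according to whether an $su$-state exists, and its closing arguments on the topology of the leaves. The rest changes as follows.

In Theorem~\ref{thm.B} we show that essentially invariant sections are continuous. This is a special case of \cite[Theorems~D and~E]{ASV13}, but the proof needs no juliennes and no comparison of density bases. A single estimate shows that such a section has a trace on \emph{every} centre leaf (Lemma~\ref{l.trace}). The holonomies between centre leaves are $C^1$, so the ordinary density theorem finishes the argument. Ergodicity is an immediate consequence.

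In Theorem~\ref{thm.C} we show that, in the absence of $su$-states, the exponents are distinct and continuous. The statement is known from \cite{ASV13,LMY18}, but the proof needs no entropy and no measurable partitions subordinate to the foliations. If the exponents coincide, then either the projective cocycle has a unique invariant measure over the volume, or the action on centre frames is recurrent. In the first case uniqueness gives holonomy invariance, and in the second case Hopf's argument does. Finally, the barycentre is replaced with Furstenberg's remark that a measure on the projective line has compact stabiliser unless it is supported on at most two points.

Several ingredients have earlier sources. The thin unstable discs in Lemma~\ref{l.trace} are modelled on the unstable sides of juliennes. The Baire argument in Section~\ref{s.continuity} is a form of the one in \cite[Section~8]{ASV13}. Section~\ref{s.distinct} follows the scheme of \cite{AV10,LMY18}; see also Carrasco, Obata, Saghin, Yang~\cite{COSY26} for limits of projective $u$-Gibbs measures. Recurrence of Birkhoff sums was applied to matrix products by Guivarc'h, Raugi~\cite{GR85} and Thieullen~\cite{Thi97}, and the use of the ratio ergodic theorem along stable leaves is due to Hopf~\cite{Hop39}. We do not know of an earlier appearance of Lemma~\ref{l.trace}, or of the way these ideas are combined in Section~\ref{s.equal}.

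The paper is arranged as follows. Section~\ref{s.statements} contains the definitions and statements, and Section~\ref{s.preliminaries} the background that we quote. In Section~\ref{s.A} we deduce Theorem~\ref{thm.A} from Theorems~\ref{thm.B} and~\ref{thm.C}, which are proved in Sections~\ref{s.B} and~\ref{s.C}. We do not revisit the conjugacies to algebraic models that \cite{CV22} derives from Theorem~\ref{thm.A}.

\section{Definitions and statement of results}\label{s.statements}

We first fix the terminology, and then state the main theorem and the two steps of its proof.

\subsection{Partially hyperbolic diffeomorphisms}

Let $N$ be a compact manifold. A diffeomorphism $f:N\to N$ is \emph{partially hyperbolic} if there are a continuous invariant splitting $TN=E^u\oplus E^c\oplus E^s$, a Riemannian metric, and continuous positive functions $\nu,\hat\nu<1$ and $\gamma,\hat\gamma$ such that
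\[
\|Df(v^s)\|<\nu<\gamma<\|Df(v^c)\|<\hat\gamma^{-1}<\hat\nu^{-1}<\|Df(v^u)\|
\]
for all unit vectors $v^*\in E^*$. It is \emph{centre-bunched} if one can also arrange that $\max\{\nu,\hat\nu\}<\gamma\hat\gamma$. The bundles $E^s$ and $E^u$ are tangent to invariant foliations $\cF^s$ and $\cF^u$. The map is \emph{accessible} if any two points are joined by an \emph{$su$-path}, that is, by finitely many arcs in leaves of these foliations. It is \emph{dynamically coherent} if $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations. Their intersection is then a centre foliation $\cF^c$.

\subsection{Lyapunov exponents}

Let $f$ preserve a probability measure $\mu$ in the \emph{Lebesgue class}, that is, equivalent to the Riemannian volume. No regularity is asked of the density. Write $\Dcf=Df|E^c$. When $\dim E^c=2$, the \emph{centre Lyapunov exponents} are
\[
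\lambda_\pm(f)=\pm\lim_{n\to\infty}\frac1n\int\log\|(\Dcf^n_x)^{\pm1}\|\,d\mu(x).
\]
If $f$ is ergodic, as it will be in our setting, these are the Oseledets exponents at almost every point. \emph{Continuity at $f$} means that $\lambda_\pm(f_k)\to\lambda_\pm(f)$ for every sequence of $\mu$-preserving diffeomorphisms $f_k$ converging to $f$ in the $C^2$ topology. This implies continuity in the $C^r$ topology for every $r\ge2$.

\subsection{Fibred partially hyperbolic systems}\label{s.fibred}

Let $S$ be a closed connected orientable surface. A partially hyperbolic diffeomorphism is \emph{fibred}, with fibre $S$, if it preserves a continuous fibre bundle structure on $N$ whose fibres are $C^1$ copies of $S$ tangent to $E^c$. As in \cite{CV22}, we write $\cF^r_\mu(N,S)$ for the set of such maps that are $C^r$, centre-bunched and $\mu$-preserving.

Fibred systems are dynamically coherent and have global holonomies \cite[Section~3.2]{AVW22}. Thus, for $y\in\cF^s(x)$, sliding along stable leaves defines a homeomorphism $\cF^c(x)\to\cF^c(y)$ that sends $x$ to $y$. Under centre-bunching it is a $C^1$ diffeomorphism (Theorem~\ref{t.holonomies}), and we denote its derivative at $x$ by $H^s_{x,y}:E^c_x\to E^c_y$. The maps $H^u_{x,y}$ are defined in the same way.

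\begin{mainthm}[Chakraborty, Viana]\label{thm.A}
Let $r\ge2$, let $\mu$ be in the Lebesgue class of $N$, and let $f\in\cF^r_\mu(N,S)$ be accessible. Then one or more of the following holds:
\begin{itemize}
\item[(1)] $\lambda_+(f)>\lambda_-(f)$, and both exponents are continuous at $f$;
\item[(2)] $S=\TT^2$, and $\Dcf$ preserves a continuous field of lines, or of pairs of transverse lines, in $E^c$;
\item[(3)] $S=\Sph^2$ or $S=\TT^2$, and the centre leaves carry a continuous conformal structure preserved by $f$ and by the stable and unstable holonomies.
\end{itemize}
\end{mainthm}

The pairs in (2) are unordered, as in \cite{CV22}. From now on $f$ is a map as in the theorem.

\subsection{Invariant sections}\label{s.sections}

The holonomies act continuously on the bundles over $N$ whose fibre at $x$ consists of the lines in $E^c_x$, of the pairs of lines, of the conformal structures, or of the probability measures on $\PP(E^c_x)$ with the weak$^*$ topology. They also act trivially on $N\times[0,1]$. Let $X$ be any of these bundles. A section $\phi$ of $X$ is \emph{$s$-invariant} if
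\begin{equation}\label{eq.invariant}
H^s_{x,y}\,\phi(x)=\phi(y)
\end{equation}
for every $x$ and every $y\in\cF^s(x)$. A Borel section is \emph{essentially $s$-invariant} if \eqref{eq.invariant} holds for almost every $x\in N$ and almost every $y$ in the leaf $\cF^s(x)$. The definitions for $u$ are analogous, and \emph{bi-invariant} refers to both $s$ and $u$.

\begin{mainthm}\label{thm.B}
\textup{(a)} Every bi-invariant section of $X$ is continuous.
\textup{(b)} If $X$ is compact, every essentially bi-invariant section coincides almost everywhere with a bi-invariant one.
\end{mainthm}

It follows that $(f,\mu)$ is ergodic. Indeed, the forward and backward Birkhoff averages of a continuous function $N\to[0,1]$ are constant along stable and unstable leaves, respectively, and they agree almost everywhere. By (b) they agree almost everywhere with a bi-invariant function, which is constant by accessibility.

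An \emph{invariant family} is a Borel family $m=\{m_x\}$ of probability measures on the fibres $\PP(E^c_x)$ such that $(\Dcf_x)_*m_x=m_{f(x)}$ almost everywhere. Equivalently, it is the disintegration of an invariant measure on $\PP(E^c)$ that projects to $\mu$. It is an \emph{$su$-state} if it is essentially bi-invariant.

\begin{mainthm}\label{thm.C}
If $f$ has no $su$-state, then $\lambda_+(f)>\lambda_-(f)$ and both exponents are continuous at $f$.
\end{mainthm}

\section{Preliminaries}\label{s.preliminaries}

Here are the results that we use without proof, apart from textbook theorems such as those of Lusin and Oseledets. Each statement about $\cF^u$ has a counterpart for $\cF^s$, and conversely. Integrals with no named measure refer to the Riemannian volume of the domain. We write $\lesssim$ and $\asymp$ for inequality and equality up to constant factors.

\subsection{Absolute continuity}

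For $*\in\{s,u,cs,cu\}$, let $W^*_\epsilon(x)$ be the disc in the corresponding leaf through $x$ that, in the exponential chart at $x$, is a graph over the open $\epsilon$-ball of $E^*_x$. The stable and unstable discs vary continuously in the $C^1$ topology with the point and with the diffeomorphism~\cite{HPS77}.

Fix a small $\epsilon>0$ and a much smaller $\delta>0$. By transversality, if $d(w,z)\le3\delta$ there is a unique point $[w,z]\in W^{cs}_\epsilon(z)$ such that $w\in W^u_\epsilon([w,z])$. If $d(f(w),f(z))\le3\delta$ as well, then $f([w,z])=[f(w),f(z)]$, because the foliations are invariant.

The foliation $\cF^u$ is absolutely continuous with bounded Jacobians \cite{BP74,PS72,BW10}. That is, let $T$ be a $C^1$ disc of dimension $\dim E^{cs}$ and size comparable to $\epsilon$, uniformly transverse to $E^u$. Then, for Borel functions $\theta\ge0$,
\begin{equation}\label{eq.ac}
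\int_{\bigcup_{x\in T}W^u_\epsilon(x)}\theta\;\asymp\;\int_T\int_{W^u_\epsilon(x)}\theta(y)\,dy\,dx.
\end{equation}
The constants are uniform on a $C^2$-neighbourhood of $f$. Covering $N$ with finitely many such boxes gives, with the same uniformity,
\begin{equation}\label{eq.average}
\int_N\int_{W^u_\delta(x)}\theta(y)\,dy\,dx\;\lesssim\;\int_N\theta.
\end{equation}
Let $J_n(y)=|\det Df^n_y|_{E^u}|$. Since $E^u$ is H\"older and stable leaves contract exponentially,
\begin{equation}\label{eq.distortion}
J_n(w)\asymp J_n(y)\quad\text{for $w\in W^s_\delta(y)$, uniformly in $n\ge0$.}
\end{equation}

Absolute continuity implies that a section is essentially $s$-invariant as soon as \eqref{eq.invariant} holds for all pairs $x$, $y\in\cF^s(x)$ in some set of full volume. For an invariant family it also suffices to check \eqref{eq.invariant} for almost every $x$ and almost every $y\in W^s_\delta(x)$, because $\cF^s(x)=\bigcup_nf^{-n}(W^s_\delta(f^n(x)))$.

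\subsection{Invariant holonomies}

The next result is due to Pugh, Shub, Wilkinson~\cite{PSW97} and, in this form, to Saghin~\cite[Theorems~1.1 and~1.2]{Sag23}.

\begin{theorem}\label{t.holonomies}
Every $C^2$ centre-bunched partially hyperbolic diffeomorphism $f$ admits linear isomorphisms $H^s_{x,y}:E^c_x\to E^c_y$, for $y\in\cF^s(x)$, such that
\[
H^s_{x,x}=\id,\qquad H^s_{y,z}\circ H^s_{x,y}=H^s_{x,z},\qquad \Dcf_y\circ H^s_{x,y}=H^s_{f(x),f(y)}\circ\Dcf_x.
\]
They are jointly continuous in $f$, for the $C^2$ topology, and in the pair $(x,y)$ at bounded leaf distance. If $f$ is dynamically coherent, the stable holonomies between centre leaves are $C^1$ and these maps are their derivatives.
\end{theorem}

Let $C$ be a small centre disc. The set $\bigcup_{z\in C}W^u_\delta(z)$ is a centre-unstable disc. Its projection to $C$ is constant along $\cF^u$ and has a continuous invertible derivative along $\cF^c$, so it is a $C^1$ submersion. By Fubini's theorem,
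\begin{equation}\label{eq.fubini}
\int_{\bigcup_{z\in C}W^u_\delta(z)}\theta\;\asymp\;\int_C\int_{W^u_\delta(z)}\theta(y)\,dy\,dz.
\end{equation}

\subsection{Recurrence}

The first statement below is Atkinson's theorem~\cite{Atk76}, applied to each ergodic component. The second is Hopf's ratio ergodic theorem \cite[Section~2.2]{Aar97}.

\begin{theorem}\label{t.atkinson}
Let $R$ be an automorphism of a standard probability space, and let $a$ be a bounded measurable function whose Birkhoff sums satisfy $S_na/n\to0$ almost everywhere. For almost every point $\omega$ of any measurable set $D$, there are infinitely many $n\ge1$ with $R^n(\omega)\in D$ and $|S_na(\omega)|<1$.
\end{theorem}

\begin{theorem}\label{t.hopf}
Let $R$ preserve a $\sigma$-finite measure $\hat\mu$, and let $\rho>0$ be integrable, with $\sum_{n\ge0}\rho\circ R^n=\infty$ almost everywhere. For every measurable set $D$, the weighted frequency
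\[
\beta_D=\lim_{n\to\infty}\frac{\sum_{j<n}(\rho\,1_D)\circ R^j}{\sum_{j<n}\rho\circ R^j}
\]
exists almost everywhere, and $\int\beta_D\,\rho\,d\hat\mu=\int_D\rho\,d\hat\mu$.
\end{theorem}

\subsection{Conformal structures}\label{s.riemann}

A continuous conformal structure on $S$ defines a Riemann surface, and the $C^1$ diffeomorphisms that preserve it are holomorphic or anti-holomorphic~\cite{AB60}. If the genus is at least $2$, there are only finitely many such maps \cite[Chapter~V]{FK92}.

\section{Proof of Theorem~\ref{thm.A}}\label{s.A}

If there is no $su$-state, Theorem~\ref{thm.C} gives alternative (1). Otherwise, Theorem~\ref{thm.B} provides an invariant family $m$ that is bi-invariant and continuous. By continuity, $(\Dcf_x)_*m_x=m_{f(x)}$ for every $x$. Fix $p\in N$. By accessibility, every $m_x$ is the image of $m_p$ under some linear isomorphism $E^c_p\to E^c_x$.

\subsection{Invariant line fields}

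Suppose that $m_p$ is supported on one or two points. Then the supports of the $m_x$ form a field of lines, or of pairs of lines, that is invariant under $\Dcf$ and bi-invariant. It is continuous by Theorem~\ref{thm.B}(a). Over a centre leaf, the unit vectors in these lines form a finite covering of $S$ that carries a nowhere vanishing vector field. Hence $\chi(S)=0$, and we have alternative (2).

\subsection{Invariant conformal structures}

Now suppose that the support of $m_p$ has at least three points. The group $G$ of linear maps of $E^c_p$ that have determinant $\pm1$ and preserve $m_p$ is closed, and we claim that it is compact. If not, there are $B_n\in G$ such that $B_n/\|B_n\|$ converges to a map $B$ of rank one, and $B_n(\ker B)$ converges to some line. Every line other than $\ker B$ tends under $B_n$ to the image of $B$. So $m_p=\lim(B_n)_*m_p$ is supported on at most two points, a contradiction.

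Averaging an inner product over $G$ gives a $G$-invariant conformal structure on $E^c_p$. Transport it to $E^c_x$ by any linear isomorphism that sends $m_p$ to $m_x$. The result does not depend on the choice, since two choices differ by a scalar multiple of an element of $G$. These conformal structures are therefore preserved by every linear map that sends some $m_x$ to some $m_y$, and in particular by $\Dcf$, $H^s$ and $H^u$. They are continuous by Theorem~\ref{thm.B}(a).

Any two points of a centre leaf are joined by an $su$-path. Composing the holonomies along that path gives a conformal diffeomorphism of the leaf that sends one point to the other. So there are infinitely many such diffeomorphisms, and the genus is at most $1$ by Section~\ref{s.riemann}. This is alternative (3), and Theorem~\ref{thm.A} follows.

\section{Proof of Theorem~\ref{thm.B}}\label{s.B}

\subsection{Continuity}\label{s.continuity}

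Fix $p\in N$. Let $\Gamma_k$ be the compact space of $su$-paths that start at $p$ and make $k$ steps, each from a point $x$ to a point in the closure of $W^s_\delta(x)$ or of $W^u_\delta(x)$. Let $N_k$ be the compact set of their endpoints. The sets $N_k$ increase and cover $N$, so by Baire's theorem one of them has interior points. If $x$ is interior to $N_k$, then $W^s_\delta(x)$ and $W^u_\delta(x)$ lie in the interior of $N_{k+1}$. By accessibility the interiors of the $N_k$ cover $N$, and so $N_k=N$ for some $k$.

The graph of a bi-invariant section $\phi$ is then the image of $\Gamma_k$ under the continuous map that transports $\phi(p)$ along each path. A section with compact graph is continuous. This proves (a).

\subsection{Traces on centre leaves}

Let $X$ be compact, with a metric $d$, and let $\phi$ be essentially bi-invariant. Whenever $y\mapsto H^s_{y,x}\phi(y)$ is constant almost everywhere on $\cF^s(x)$, call that constant $\phi^s(x)$. This defines a Borel section on a union of stable leaves. It is $s$-invariant there, and it equals $\phi$ almost everywhere. Define $\phi^u$ in the same way. By \eqref{eq.ac}, $\phi^u$ is defined almost everywhere on every centre-stable disc, and $\phi^s$ almost everywhere on every centre-unstable disc.

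We say that $\tau(z)\in X_z$ is the \emph{trace} of $\phi$ at $z$ if
\[
H^s_{x,z}\,\phi^u(x)=\tau(z)=H^u_{y,z}\,\phi^s(y)
\]
for almost every $x\in W^s_\delta(z)$ and almost every $y\in W^u_\delta(z)$.

\begin{lemma}\label{l.trace}
On every centre leaf, the trace exists almost everywhere.
\end{lemma}

\begin{proof}
Let $C$ be a small centre disc, and let $T$ be a centre-stable disc that contains $W^{cs}_\epsilon(z)$ for all $z\in C$. For $y$ near $C$, parametrise $W^s_\delta(y)$ by a $C^1$ embedding $\sigma_y$ of a fixed Euclidean ball, depending continuously on $y$. For large $n$, choose at random
\begin{itemize}
\item a point $z$, uniformly in $C$;
\item a point $y_n$ such that, given $z$, its image $f^n(y_n)$ is uniform in $W^u_\delta(f^n(z))$;
\item a parameter $t$, uniformly in the ball and independently of $(z,y_n)$.
\end{itemize}
Put
\[
x=\sigma_z(t),\qquad w_n=\sigma_{y_n}(t),\qquad x_n=[w_n,z].
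\]
Thus $z,y_n,w_n,x_n$ is an $su$-path, and both $x$ and $x_n$ lie in $T$. Since $d(f^j(w_n),f^j(z))\le3\delta$ for $0\le j\le n$, the bracket commutes with these iterates, and so
\begin{equation}\label{eq.thin}
w_n\in f^{-n}\big(W^u_\epsilon(f^n(x_n))\big).
\end{equation}
In particular $d(y_n,z)$, $d(w_n,x)$ and $d(x_n,w_n)$ all tend to zero uniformly.

The key point is that \emph{$x$ and $x_n$ have densities on $T$ that are bounded independently of $n$}. For $x$ this is the stable version of \eqref{eq.fubini}. For $x_n$ we follow the path. Given $z$, the point $y_n$ has density $\lesssim J_n$ on $W^u_\delta(z)$. By \eqref{eq.fubini}, it has density $\lesssim J_n$ on the centre-unstable disc through $C$. By the stable version of \eqref{eq.ac}, together with \eqref{eq.distortion}, the point $w_n$ has density $\lesssim J_n$ on $N$. By \eqref{eq.ac} and \eqref{eq.thin}, the density of $x_n$ at $q\in T$ is then
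\[
\lesssim\int_{f^{-n}(W^u_\epsilon(f^n(q)))}J_n\;=\;\vol W^u_\epsilon(f^n(q))\;\lesssim\;1.
\]

By Lusin's theorem, $\phi^u$ is continuous on compact subsets of $T$ whose complements have arbitrarily small area. The density bounds therefore give $d(\phi^u(x_n),\phi^u(x))\to0$ in probability. Moreover, $w_n$ has a density on $N$, so $\phi^s(w_n)=\phi^u(w_n)$ almost surely. This means that
\[
\phi^s(y_n)=H^s_{w_n,y_n}\,H^u_{x_n,w_n}\,\phi^u(x_n).
\]
By uniform continuity of the holonomies, we conclude that
\begin{equation}\label{eq.probability}
d\big(H^u_{y_n,z}\,\phi^s(y_n),\;H^s_{x,z}\,\phi^u(x)\big)\to0\quad\text{in probability.}
\end{equation}

The first entry in \eqref{eq.probability} does not involve $t$, and the second is a function of $(z,t)$ alone. Apply \eqref{eq.probability} to two independent copies of $t$ and use the triangle inequality. It follows that, for almost every $z\in C$, the second entry takes a single value $\tau_1(z)$ for almost every $x\in W^s_\delta(z)$. The same argument for $f^{-1}$ shows that, for almost every $z\in C$, the expression $H^u_{y,z}\phi^s(y)$ takes a single value $\tau_2(z)$ for almost every $y\in W^u_\delta(z)$. Now \eqref{eq.probability} says that $\tau_1=\tau_2$ almost everywhere on $C$.
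\end{proof}

\subsection{Invariance everywhere}

Let $\bar\phi(z)\in X_z$ be the approximate limit of $\tau$ at $z$ along the centre leaf, if it exists. This means that, for every neighbourhood $V$ of $\bar\phi(z)$ in $X$, the point $z$ is a Lebesgue density point of $\{\tau\in V\}$ in $\cF^c(z)$. By the theorems of Lusin and Lebesgue, $\bar\phi$ exists and equals $\tau$ almost everywhere on every centre leaf.

Let $z'\in W^s_\delta(z)$, and let $h$ be the stable holonomy between centre leaves that sends $z$ to $z'$. For $q\in\cF^c(z)$ near $z$, the discs $W^s_\delta(q)$ and $W^s_\delta(h(q))$ overlap. Hence $\tau(h(q))=H^s_{q,h(q)}\tau(q)$ whenever both traces exist. Being a $C^1$ diffeomorphism, $h$ preserves null sets and density points. So if $\bar\phi(z)$ exists, then $\bar\phi(z')$ exists and equals $H^s_{z,z'}\bar\phi(z)$. The same holds along unstable discs. By accessibility, $\bar\phi$ is defined everywhere and is bi-invariant.

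Finally, if $\bar\phi(z)=\tau(z)$, then $\bar\phi=\phi^u$ almost everywhere on $W^s_\delta(z)$. By the stable version of \eqref{eq.fubini}, this equality holds almost everywhere on every centre-stable disc. Both sections are $u$-invariant, so \eqref{eq.ac} gives $\bar\phi=\phi^u=\phi$ almost everywhere on $N$. This completes the proof of Theorem~\ref{thm.B}.

\section{Proof of Theorem~\ref{thm.C}}\label{s.C}

Normalise the centre derivative by setting $A_x=|\det\Dcf_x|^{-1/2}\Dcf_x$, and let
\[
\lambda(f)=\lim_{n\to\infty}\frac1n\int\log\|A^n_x\|\,d\mu(x)=\frac{\lambda_+(f)-\lambda_-(f)}2.
\]
The sum $\lambda_++\lambda_-=\int\log|\det\Dcf|\,d\mu$ is continuous in $f$. So it suffices to produce an $su$-state whenever $\lambda(f)=0$ or $\lambda$ is discontinuous at $f$. For $\xi\in\PP(E^c_x)$ spanned by a unit vector $v$, write $a(x,\xi)=\log\|A_xv\|$. The Birkhoff sums of $a$ are the numbers $\log\|A^n_xv\|$.

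\subsection{Limit families}

\begin{lemma}\label{l.limit}
Let $f_k\to f$ in the $C^2$ topology, where each $f_k$ preserves $\mu$, and suppose that $\lambda(f_k)\to\lambda_*$. Then $f$ has an invariant family $m$ such that:
\begin{itemize}
\item[(a)] $\iint a\,dm_x\,d\mu=\lambda_*$;
\item[(b)] if a Borel set $\Lambda\subset\PP(E^c)$ carries almost every $m_x$, then it carries $(H^u_{x,y})_*m_x$ for almost every $x$ and almost every $y\in W^u_\delta(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
For the moment all objects refer to $f_k$. Let $\ell_x$ be the normalised angle measure on $\PP(E^c_x)$, and put
\[
m^k_x=\frac1n\sum_{j=0}^{n-1}\big(A^j_{f_k^{-j}(x)}\big)_*\,\ell_{f_k^{-j}(x)}.
\]
The integral $\iint a\,dm^k_x\,d\mu$ telescopes to $\frac1n\iint\log\|A^n_xv\|\,d\ell_x\,d\mu$. The mean of $\log|\cos|$ is $-\log2$, so the inner integral differs from $\log\|A^n_x\|$ by at most $\log2$. Hence we can choose $n=n_k\ge k$ so that $\iint a\,dm^k_x\,d\mu$ is within $1/k$ of $\lambda(f_k)$.

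Local unstable holonomies and their inverses are uniformly bounded, so they send $\ell$ to measures $\lesssim\ell$. They also commute with the cocycle. Therefore $(H^u_{x,y})_*m^k_x\lesssim m^k_y$ for $y\in W^u_\delta(x)$. By \eqref{eq.average}, for every continuous $\psi\ge0$ on $\PP(TN)$,
\begin{equation}\label{eq.closed}
\int_N\int_{W^u_\delta(x)}\Big(\int\psi\,d(H^u_{x,y})_*m^k_x\Big)dy\,dx\;\lesssim\;\int_N\Big(\int\psi\,dm^k_y\Big)dy,
\end{equation}
with a constant independent of $k$ and $\psi$.

Along a subsequence, the measures $\int m^k_x\,d\mu$ converge on $\PP(TN)$. The limit is carried by the projective centre bundle of $f$ and projects to $\mu$. It is invariant because $n_k\to\infty$. Its disintegration $m$ satisfies (a). Approximating $d\vol/d\mu$ in $L^1(\mu)$ by continuous functions, we see that $\int m^k_x\,dx\to\int m_x\,dx$ as well. The discs and the holonomies vary continuously with the map, so \eqref{eq.closed} passes to the limit and holds for $f$ and $m$. It is an inequality between finite measures, so we may take $\psi$ to be the indicator of the complement of $\Lambda$. This gives (b).
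\end{proof}

\subsection{Distinct exponents}\label{s.distinct}

Suppose that $\lambda(f)>0$, and that $\lambda(f_k)\to\lambda_*\neq\lambda(f)$ for some sequence as in Lemma~\ref{l.limit}. Let $e^+$ and $e^-$ be the Oseledets lines of $A$, with exponents $\pm\lambda(f)$. The line $e^-$ consists of the vectors contracted in the future, and $e^+$ of those contracted in the past. So, by Theorem~\ref{t.holonomies}, $e^-$ is essentially $s$-invariant and $e^+$ is essentially $u$-invariant.

Along the orbit of any other line, the ratio of the $e^+$ component to the $e^-$ component tends to infinity. By Poincar\'e recurrence, the family $m$ in Lemma~\ref{l.limit} is carried by $\Lambda=e^+\cup e^-$. By ergodicity, $m_x=(1-b)\delta_{e^+(x)}+b\,\delta_{e^-(x)}$ for a constant $b$. Part (a) gives $\lambda_*=(1-2b)\lambda(f)$, and so $b>0$. Part (b) then gives
\[
H^u_{x,y}\,e^-(x)\in\{e^+(y),e^-(y)\}
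\]
for almost every $x$ and almost every $y\in W^u_\delta(x)$. The first option is impossible, because $H^u_{x,y}$ is injective and already sends $e^+(x)$ to $e^+(y)$. Hence $\delta_{e^-}$ is an $su$-state.

\subsection{Equal exponents}\label{s.equal}

Now let $\lambda(f)=0$. Suppose first that every invariant family consists almost everywhere of Dirac masses. The average of two invariant families is invariant, so there is at most one, up to null sets. Lemma~\ref{l.limit} with $f_k=f$ shows that there is one, say $\delta_e$. Part (b), with $\Lambda=e$, shows that it is essentially $u$-invariant. The same argument for $f^{-1}$ shows that it is essentially $s$-invariant. So $\delta_e$ is an $su$-state.

We are left with the case where, for some invariant family $m$, the measure $m_x$ fails to be a Dirac mass on a set of positive volume. We shall see that $m$ itself is an $su$-state.

\begin{lemma}\label{l.recurrent}
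We have $\liminf_{n\to\infty}\|A^n_x\|<\infty$ for almost every $x$.
\end{lemma}

\begin{proof}
The measure $\int m_x\times m_x\,d\mu$ on triples $(x,\xi,\eta)$ is invariant. For some $c>0$ it gives positive mass to $D=\{\sin\angle(\xi,\eta)\ge c\}$. Since $\lambda(f)=0$, the Birkhoff sums of $a(x,\xi)$ are $o(n)$. Let $v\in\xi$ and $v'\in\eta$ be unit vectors. By Theorem~\ref{t.atkinson}, almost every triple in $D$ returns to $D$ at infinitely many times $n$ at which $\big|\log\|A^n_xv\|\big|<1$. The map $A^n_x$ preserves area, so at those times
\[
c\,\|A^n_xv\|\,\|A^n_xv'\|\le\|v\wedge v'\|\le1.
\]
Thus $A^n_x$ is bounded on the basis $v,v'$ along a subsequence. The conclusion holds on an invariant set of positive measure, and hence almost everywhere by ergodicity.
\end{proof}

\begin{lemma}\label{l.hopf}
The family $m$ is essentially $s$-invariant.
\end{lemma}

\begin{proof}
Let $\hat N$ be the bundle of \emph{frames} $(x,g)$, where $g:\RR^2\to E^c_x$ is linear and $|\det g|=1$. The map $R(x,g)=(f(x),A_xg)$ preserves the measure $\hat\mu$ given by $\mu$ on the base and Haar measure on the fibres. The function
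\[
\Phi(x,g)=(g^{-1})_*m_x,
\]
whose values are probability measures on $\PP(\RR^2)$, is $R$-invariant. The weight $\rho(x,g)=\|g\|^{-3}$ is integrable, because $\{\|g\|\le L\}$ has Haar measure $O(L^2)$. By Lemma~\ref{l.recurrent}, $\sum_n\rho\circ R^n=\infty$ almost everywhere.

By Lusin's theorem, there are increasing compact sets $K_i\subset\hat N$ that cover almost all of $\hat N$ and on each of which $\Phi$ is continuous. Let $\beta_i$ be the weighted frequency of visits to the complement of $K_i$, given by Theorem~\ref{t.hopf}. These functions decrease with $i$, and $\int\beta_i\,\rho\,d\hat\mu\to0$. So almost every frame is \emph{typical}, in the sense that $\beta_i\to0$ there, $\Phi$ is constant on its orbit, and $\rho$ has infinite sum along its forward orbit. Let $Z\subset N$ be the set of points over which almost every frame is typical. It has full volume.

Take $x,y\in Z$ on the same stable leaf, and let $\bar H$ denote $H^s$ normalised to have determinant $\pm1$. Since $\bar H_{x,y}$ preserves Haar measure, there is $g$ such that $p=(x,g)$ and $q=(y,\bar H_{x,y}g)$ are both typical. The frame $R^n(q)$ is the image of $R^n(p)$ under $\bar H_{f^n(x),f^n(y)}$, which approaches the identity. So $\rho(R^n(q))/\rho(R^n(p))\to1$, and the frequencies along both orbits may be computed with the same weights.

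Choose $i$ with $\beta_i(p)+\beta_i(q)<1$. Then $R^n(p)$ and $R^n(q)$ lie in $K_i$ simultaneously for infinitely many $n$. Along a subsequence of those times they converge to the same point of $K_i$. Therefore $\Phi(p)=\Phi(q)$, which says that $(H^s_{x,y})_*m_x=m_y$.
\end{proof}

Applied to $f^{-1}$, the two lemmas show that $m$ is also essentially $u$-invariant. So $m$ is an $su$-state. This completes the proof of Theorem~\ref{thm.C}, and with it that of Theorem~\ref{thm.A}.

\end{document}
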